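\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Odr}{\mathrm{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\title[Integral formulae for the eigenvalues of geodesic balls]
{Integral formulae and convergent bounds for the eigenvalues of geodesic
balls in spheres and hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the first Dirichlet eigenvalue of a geodesic ball in $\sph^n$ or
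$\hyp^n$ through the Stieltjes transform of a probability measure which
depends only on the dimension and has explicit moments. The formula holds
in every dimension and for every radius. It yields closed-form lower and
upper bounds with best possible constants, and a sequence of algebraic lower
and upper bounds converging uniformly over the whole range of radii. The
latter improve on the inequalities of Borisov and Freitas by an arbitrarily
large factor, for all radii at once. A second formula covers all eigenvalues
of hyperbolic balls and of caps smaller than a hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

The first Dirichlet eigenvalue $\lambda=\lambda(r)$ of a geodesic ball of
radius $r$ in $\sph^n$ or $\hyp^n$ is a root of a transcendental equation,
and much work has gone into estimating it by elementary expressions -- see,
for instance, \cite{arta,bagi,bofr,frha,gage,nsw,savo}. Let $\kappa=1$ and
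$\s=\sin$ for the sphere, $\kappa=-1$ and $\s=\sinh$ for hyperbolic space,
and write
\[
\rho=\frac{n-1}{2},\qquad \nu=\frac n2-1,\qquad g=\frac{(n-1)(n-3)}{4},
\qquad j=j_{\nu,1},
\]
where $j_{\nu,l}$ is the $l^{\rm th}$ positive zero of the Bessel function
$J_\nu$. Borisov and Freitas \cite[Theorem 3.3]{bofr} proved that
\begin{equation}\label{BF}
\frac{\kappa g}{3}\leqslant \lambda(r)-\frac{j^2}{r^2}+\kappa\rho^2
\leqslant g\left[\frac{1}{\s^2(r)}-\frac1{r^2}\right]\qquad(n\geqslant3),
\end{equation}
and that both inequalities are reversed for $n=2$. The case of $\sph^2$ goes
back to Baginski \cite{bagi}. For $n=3$ these are identities. Otherwise they
give two terms of the expansion for small $r$, but they miss the term
$\pi^2/r^2$ for large hyperbolic balls, and neither bound tends to zero as a
cap fills the sphere.

Berge \cite{berg} has since extended \eqref{BF} to all eigenvalues,
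Krist\'aly \cite{kris} has refined Savo's asymptotics \cite{savo} for large
$r$, and Harman \cite{harm} has studied the monotonicity of rescaled
eigenvalues. The phase estimate of Freitas and Salavessa
\cite[Theorem 2.1]{frsa} gives implicit lower bounds for $r\leqslant\pi/2$
which are exact for the hemisphere. Convergent two-sided bounds were known
from \cite{hmp}, in the form of iterated integrals.

The purpose of this paper is to replace \eqref{BF} by an identity. We show in
Theorem~\ref{thm:main} that, for all $r$,
\[
\lambda(r)-\frac{j^2}{r^2}+\kappa\rho^2
=\frac{\kappa g}{3}\int\frac{\di\mu(t)}{1-\tau t},
\qquad
\tau=\begin{cases}\kappa r^2/j^2,& n=2,\\
\kappa/(\lambda+\kappa\rho^2),& n\geqslant4,\end{cases}
\]
where $\mu$ is a probability measure on a bounded interval $(0,T)$, the same
for $\sph^n$ and $\hyp^n$. By Loewner's theorem \cite{dono}, $\lambda$ is thus
an operator monotone function of $1/r^2$ in dimension two, while $1/r^2$ is an
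operator monotone function of $\lambda$ in dimensions four and higher.

The first inequality in \eqref{BF} uses only the total mass of $\mu$.
However, all the moments of $\mu$ can be computed. The mean, together with
the behaviour at the largest radii, gives the closed-form bounds of
Theorem~\ref{thm:closed}. The higher moments give, for each $N$, algebraic
lower and upper bounds with error $\Odr(r^{4N})$ for small $r$, which converge
to $\lambda$ geometrically for each $r$ and uniformly in $r$. Given $n\ne3$
and $\varepsilon>0$, for large $N$ their errors are less than $\varepsilon$
times the error of either bound in \eqref{BF}, at every radius -- see
Theorem~\ref{thm:hier}.

In odd dimensions the identity extends to the whole spectrum. In all
dimensions, Theorem~\ref{thm:all} gives a similar formula for every
eigenvalue, with the restriction $r<\pi/2$ on the sphere. Higher radial modes
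of larger caps in even dimensions are not covered by these formulae.

The main difficulty is to rule out singularities when the radius is complex.
Labelling eigenvalues by the complex zeros of their eigenfunctions, and then
using the Stieltjes property to obtain convergent approximants, is the
strategy of Loeffel, Martin, Simon and Wightman \cite{lmsw} for the
anharmonic oscillator; see also \cite{grma}. Here it reaches the hemisphere.
To go further we use a Riccati flow in the upper half-plane which carries the
zeros in dimension $n$ to those in dimension $n+2$.

The paper is organised as follows. Section~\ref{sec:prelim} contains the
notation and two general lemmas. The formula for all eigenvalues is proved in
Section~\ref{sec:all} and the main one in Section~\ref{sec:main}. The bounds
are derived in Section~\ref{sec:bounds}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\C^\pm$ for the open upper and lower half-planes, $Q$ for the open
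first quadrant, and $j_l=j_{\nu,l}$. Let $\phi=\phi_n(x,E)$ be the even
solution of
\begin{equation}\label{ode}
\phi''+2\rho\cot x\,\phi'+(E-\rho^2)\phi=0,\qquad\phi(0)=1.
\end{equation}
It is holomorphic in $(x,E)$ for $x\notin(-\infty,-\pi]\cup[\pi,\infty)$, and
its zeros in $x$ are simple. The function $u=(\sin x)^\rho\phi$ satisfies
\begin{equation}\label{liouville}
-u''+\frac{g}{\sin^2x}\,u=Eu.
\end{equation}
A number $\lambda$ is a radial Dirichlet eigenvalue of the ball of radius $r$
if and only if $\phi(\sqrt\kappa\,r,\kappa\lambda+\rho^2)=0$. In particular,
if $E$ is not real then $\phi$ has no zeros on $(-\pi,\pi)$ or on the
imaginary axis.

In the variables $z=x^2$ and $\xi=x^2E$, the function
$\Phi(z,\xi)=\phi(x,E)$ is holomorphic on $P\times\C$, where
$P=\C\setminus[\pi^2,\infty)$. Rescaling \eqref{liouville} shows that the
zeros of $\Phi(z,\cdot)$ are the Dirichlet eigenvalues of
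\begin{equation}\label{op}
-\Delta+g\left[\frac{z}{\sin^2(\sqrt z\,t)}-\frac1{t^2}\right]
=-\Delta+g\left[\frac z3+\frac{z^2t^2}{15}+\dots\right]
\end{equation}
on radial functions in the unit ball of $\R^n$, where $t$ is the distance to
the origin. For real $z$ these zeros are real and simple, and we denote them
by $\xi_1(z)<\xi_2(z)<\dots$. They are real analytic, and perturbation theory
gives
\begin{equation}\label{small}
E_l(z):=\frac{\xi_l(z)}{z}=\frac{j_l^2}{z}+\frac g3+\frac{gM_l}{15}z+\Odr(z^2),
\qquad M_l=\frac{j_l^2+2\nu^2-2}{3j_l^2}.
\end{equation}
Here $M_l\in(0,1)$ is the mean of $t^2$ with respect to the squared
eigenfunction at $z=0$, evaluated by Schafheitlin's formula
\cite[\S5.14]{wats}.

By domain monotonicity $E_l$ is strictly decreasing on $(-\infty,0)$ and on
$(0,\pi^2)$, and $E_l(z)\to0$ as $z\to-\infty$ \cite[Section 2]{berg}. For the
first eigenvalue we shall use the following known asymptotics, see
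\cite[Theorem 5.6]{savo} and \cite[Section 5]{bofr}:
\begin{align}
&\lambda(r)=\rho^2+\pi^2r^{-2}+\Odr(r^{-3})
&&\text{in }\hyp^n,\ r\to\infty,\label{large}\\
&\lambda(r)\asymp\begin{cases}|\ln(\pi-r)|^{-1},&n=2,\\
(\pi-r)^{n-2},&n\geqslant3,\end{cases}
&&\text{in }\sph^n,\ r\to\pi.\label{maximal}
\end{align}

Let $\ZZ$ be the zero set of $\Phi$ in $\C^+\times\C$, which we identify with
that of $\phi$ in $Q\times\C$. Let $G_l\subset\ZZ$ be the graph of $\xi_l$
over a sufficiently small upper half-disk centred at $z=0$. By \eqref{small},
$1/E_l$ is invertible near $z=0$. Hence, for large $E\in\C^-$, there is a
unique $x_{n,l}(E)\in Q$ with $(x_{n,l}(E),E)\in G_l$, and
$x_{n,l}(E)\sim j_l/\sqrt E$.

\begin{lemma}\label{lem:cont}
Let $D$ be $P$ or one of the regions $P_a=\{x^2:|\re x|<a\}$,
$0<a\leqslant\pi$. Let $\mathcal C$ be an open and closed subset of
$\ZZ\cap(D\times\C)$ which contains $G_l$ and meets no $G_i$ with $i\neq l$.
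Then $\xi_l$ extends holomorphically to $D$, and its graph over $D\cap\C^+$
lies in $\mathcal C$.
\end{lemma}

\begin{proof}
Exhaust $D$ by open sets $V\ni0$ with compact closure in $D$ such that
$V\cap\C^+$ and $V\cap\R$ are connected. For $z\in V$ the potential in
\eqref{op} is bounded by a constant $K$, so each zero of $\Phi(z,\cdot)$ is
within distance $K$ of some $j_i^2$. Since $j_{i+1}^2-j_i^2\to\infty$, there
is $R>j_l^2$ such that $\Phi\neq0$ for $z\in V$ and $|\xi|=R$.

For $z\in V\cap\C^+$, count with multiplicity the zeros $\xi$ with $|\xi|<R$
and $(z,\xi)\in\mathcal C$. By Hurwitz's theorem and the hypothesis on
$\mathcal C$, this number is locally constant. It equals one near $z=0$, and
hence everywhere. The corresponding zero is thus a holomorphic function on
$V\cap\C^+$. Near a point of $V\cap\R$ the zeros in $|\xi|<R$ form finitely
many disjoint holomorphic branches $\xi_i$, and our function coincides with
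one of them. The index is locally constant on $V\cap\R$, so it is $l$.
Reflection completes the proof.
\end{proof}

\begin{lemma}\label{lem:pick}
Let $H$ be holomorphic on $\C\setminus[0,T]$ and real on $\R\setminus[0,T]$,
with $H(\C^-)\subset\C^-$. Assume that $H(y)\to0$ as $y\to0^-$ and that
$H(y)=Ay-B+\Odr(1/y)$ at infinity, with $B\neq0$. Then there is a probability
measure $\mu$ on $(0,T]$ such that
\[
H(y)=Ay-B\int\frac{\di\mu(t)}{1-t/y}.
\]
\end{lemma}

\begin{proof}
By Nevanlinna's representation \cite[Chapter II]{dono} we have
$H(y)=Ay-B-\int(y-t)^{-1}\di\sigma(t)$, with $\sigma$ a finite positive
measure on $[0,T]$. Letting $y\to0^-$ gives $\int t^{-1}\di\sigma=B$ by
monotone convergence. Take $\di\mu=\di\sigma/(Bt)$.
\end{proof}

\section{An integral formula for all eigenvalues}\label{sec:all}

Let $\lambda_{m,l}(r)$ be the $l^{\rm th}$ eigenvalue associated with
spherical harmonics of degree $m$. Separation of variables leads to
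\eqref{liouville} with $g$ replaced by $g_m=(\nu+m)^2-1/4$. Therefore
\begin{equation}\label{shift}
\kappa\lambda_{m,l}(r)+\rho^2=E_l(\kappa r^2),
\quad\text{with $E_l$ taken in dimension $n+2m$.}
\end{equation}

\begin{thm}\label{thm:all}
Let $n\geqslant2$, $m\geqslant0$ and $l\geqslant1$. There is a probability
measure $\mu_{m,l}$ on $(0,1]$ such that, in $\hyp^n$ $(0<r)$ and in $\sph^n$
$(0<r<\pi/2)$,
\[
\lambda_{m,l}(r)=\frac{j_{\nu+m,l}^2}{\s^2(r)}-\kappa\rho^2
-\kappa\,\frac{j_{\nu+m,l}^2-g_m}{3}
\int\frac{\di\mu_{m,l}(t)}{1-\kappa\,\s^2(r)\,t}.
\]
\end{thm}

\begin{rem}
Expand $\lambda_{m,l}+\kappa\rho^2$ in powers of $\s^2(r)$. In the stated
range every partial sum is an upper bound on the sphere, while in hyperbolic
space the partial sums are alternately lower and upper bounds.
\end{rem}

We treat two changes of variable together, the second being needed in
Section~\ref{sec:main}. Let either
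\[
n\geqslant2,\quad\gamma=1,\quad\beta=-\tfrac12,\qquad\text{or}\qquad
n=2,\quad\gamma=\tfrac12,\quad\beta=0.
\]
The map $z\mapsto w=\sin^2(\gamma\sqrt z)$ takes $P_{\pi/(2\gamma)}$
conformally onto $\Omega=\C\setminus[1,\infty)$ and preserves the sign of the
imaginary part. There $\phi=F(w)$, where
\begin{equation}\label{hyper}
-\left[w^{\nu+1}(1-w)^{\beta+1}F'\right]'=\ell\,w^\nu(1-w)^\beta F,
\qquad \ell=\frac{E-\rho^2}{4\gamma^2}.
\end{equation}
Thus $F={}_2F_1(a,b;\nu+1;w)$, with $a=(\rho-k)/(2\gamma)$,
$b=(\rho+k)/(2\gamma)$ and $k^2=E$.

\begin{lemma}\label{lem:strip}
In both cases $\xi_l$ extends holomorphically to $P_{\pi/(2\gamma)}$. The
function $E_l$ is injective there, and $\im E_l(z)<0$ when $\im z>0$.
\end{lemma}

\begin{proof}
Let $w\in\C^+$ be a zero of $F$ and put $f(t)=F(tw)$ for $t\geqslant0$. The
function $\alpha(t)=-\arg(1-tw)$ increases strictly from $0$ towards
$\pi-\arg w$. Suppose that $t_1<t_2$, that $f(t_2)=0$, and that either $t_1=0$
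or $f(t_1)=0$. Multiplying \eqref{hyper} by $\bar f$ and integrating by parts,
\[
\int_{t_1}^{t_2}t^{\nu+1}(1-tw)^{\beta+1}|f'|^2\di t
=\ell w\int_{t_1}^{t_2}t^{\nu}(1-tw)^{\beta}|f|^2\di t.
\]
The integrands have arguments $-(\beta+1)\alpha(t)$ and $-\beta\alpha(t)$, and
each stays in a sector of opening less than $\pi$. Since
$-1<\beta\leqslant0$, we obtain
\begin{equation}\label{sector}
\alpha(t_1)<-\arg(\ell w)<\alpha(t_2).
\end{equation}
Taking $(t_1,t_2)=(0,1)$ gives $-\pi<\arg\ell<0$, that is, $E\in\C^-$.
Moreover, $f$ cannot have two positive zeros $t'<t''$, because \eqref{sector}
for $(0,t')$ would contradict \eqref{sector} for $(t',t'')$. So the zeros of
$F$ in $\C^+$ have distinct arguments.

Define $\ind(w,E)$ as the number of zeros $w'$ of $F(\cdot,E)$ with
$\arg w\leqslant\arg w'\leqslant\pi$. Choose $k$ with $\re k>0$. As $k$ is not
real, the connection formula \cite[15.8.2]{dlmf} gives
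\[
F(w')=\frac{\Gamma(\nu+1)\Gamma(b-a)}{\Gamma(b)\Gamma(\nu+1-a)}
(-w')^{-a}\,(1+\mathrm o(1)),\qquad w'\to\infty\text{ in }\Omega,
\]
with a nonzero coefficient and locally uniformly in $E\in\C^-$. The zeros are
thus locally uniformly bounded, and there are none on $(-\infty,0]$. Hence
every sector $\theta\leqslant\arg w'\leqslant\pi$ with $\theta>0$ contains
finitely many of them. Take $\theta$ slightly smaller than $\arg w$. Under a
small change of $E$ the zeros in this sector move continuously, none enters
or leaves, and the order of their arguments is preserved. It follows that
$\ind$ is finite and locally constant on the part of $\ZZ$ lying over
$P_{\pi/(2\gamma)}$.

In particular $\ind$ is constant on each $G_i$. For fixed $E$, different zeros
have different indices. Applying this to $x_{n,i}(E)$ and $x_{n,l}(E)$ with
$E$ large, we see that the constants for $G_i$ and $G_l$ differ when $i\ne l$.
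Lemma~\ref{lem:cont} now applies to the level set of $\ind$ containing $G_l$.

Finally, $E$ and the index determine $w$, so $E_l$ is injective on the upper
half of the region. By symmetry it is injective off the real axis. Being an
open map, it is then injective on the whole region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{shift} it suffices to take $m=0$. Let $\gamma=1$ and regard $E_l$ as
a function of $y=1/w=1/z+1/3+\Odr(z)$. By \eqref{small},
$E_l=j_l^2y-(j_l^2-g)/3+\Odr(1/y)$, where $j_l^2>\nu^2>g$. By
Lemma~\ref{lem:strip} we may apply Lemma~\ref{lem:pick} with $T=1$, and it
remains to put $w=\kappa\,\s^2(r)$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:strip}, the expansion of $r^2\lambda(r)$ in powers of $r$
converges for $r<\pi/2$. No larger constant works in all dimensions. Indeed,
suppose that $\xi_1$ is holomorphic for $|z|\leqslant R^2$, with
$\pi/2<R<\pi$, for arbitrarily large $n$. The potential in \eqref{op} is
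$\Odr(n^2)$ and $j_{i+1}-j_i>\pi$, so some circle of radius $\Odr(n^4)$
surrounding $j^2$ is free of eigenvalues. Thus $\xi_1(z)-\rho^2z=\Odr(n^4)$ on
the disk. On a fixed closed subinterval of $(\pi^2/4,R^2)$ this function
equals $r^2\lambda(r)$ and is exponentially small in $n$, as a cut-off
function equal to one on a fixed cap larger than a hemisphere shows. By the
two-constants theorem its value $j^2$ at $z=0$ would tend to zero, which is
false.
\end{rem}

\section{An integral formula for the first eigenvalue and all radii}
\label{sec:main}

The following is the main result of the paper.

\begin{thm}\label{thm:main}
Let $n\geqslant2$, $n\neq3$, and set
\[
\tau=\frac{\kappa r^2}{j^2},\quad T=\frac{j^2}{\pi^2}\quad(n=2),\qquad\quad
\tau=\frac{\kappa}{\lambda(r)+\kappa\rho^2},\quad T=\rho^2\quad(n\geqslant4).
\]
There is a probability measure $\mu$ on $(0,T)$, with infinite support and
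depending only on $n$, such that the first eigenvalue of a ball of radius $r$
in $\hyp^n$ $(0<r)$ or $\sph^n$ $(0<r<\pi)$ satisfies
\begin{equation}\label{main}
\lambda(r)=\frac{j^2}{r^2}-\kappa\rho^2+\frac{\kappa g}{3}\,S(\tau),
\qquad S(\tau)=\int\frac{\di\mu(t)}{1-\tau t}.
\end{equation}
\end{thm}

\begin{rem}
For odd $n$ the proof applies to the $l^{\rm th}$ radial eigenvalue, and gives
\eqref{main} with $j_l$ in place of $j$ and $T=\lim_{z\to\pi^2}E_l(z)$. In view
of \eqref{shift}, this covers every eigenvalue in odd dimensions, and every
$\lambda_{m,1}$ in even dimensions.
\end{rem}

For $n\geqslant3$ the main point is to establish the property
\begin{equation}\tag{P$_n$}
x_{n,1}\text{ extends to a holomorphic map from }\C^-\text{ into }\C^+.
\end{equation}
This is clear for $n=3$, where $x_{3,l}=l\pi/\sqrt E$. The next lemma shows
that (P$_n$) implies (P$_{n+2}$). We then prove (P$_4$), and use it to settle
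the case $n=2$.

\begin{lemma}\label{lem:flow}
For each $n\geqslant2$ there is a holomorphic map
$\Psi_n:\C^+\times\C^-\to\C^+$ such that $\Psi_n(\cdot,E)$ is injective and
takes zeros of $\phi_n(\cdot,E)$ to zeros of $\phi_{n+2}(\cdot,E)$. Moreover,
$\Psi_n(x_{n,l}(E),E)=x_{n+2,l}(E)$ for each $l$ and all large $E\in\C^-$.
\end{lemma}

\begin{proof}
Given $x_0\in\C^+$ and $E\in\C^-$, consider for $v\geqslant0$ the problem
\begin{equation}\label{flow}
\frac{\mathrm dx}{\mathrm dv}=\frac1W,\qquad
W=E-\rho^2+v^2+2\rho v\cot x,\qquad x(0)=x_0.
\end{equation}
Since $\im\cot x<0$ in $\C^+$, we have $\im W\leqslant\im E<0$. Hence $1/W$ is
bounded and $\im x$ increases. The solution thus exists for all
$v\geqslant0$, and $\cot x$ is bounded along it. Consequently
$1/W=\Odr(v^{-2})$, and $x(v)$ has a limit $\Psi_n(x_0,E)\in\C^+$. In the
variable $1/v$ the equation is regular at $v=\infty$. Holomorphic dependence
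on the data and uniqueness show that $\Psi_n$ is holomorphic, and injective
in $x_0$.

Let $\phi=\phi_n$ and $\eta=n^{-1}\sin x\,\phi_{n+2}$. Differentiating
\eqref{ode} in the variable $\cos x$ shows that $\phi'/\sin x$ is a multiple of
$\phi_{n+2}$, and we obtain
\[
\phi'=-(E-\rho^2)\eta,\qquad \eta'=\phi-2\rho\cot x\,\eta.
\]
Along \eqref{flow} this gives
$\frac{\mathrm d}{\mathrm dv}(\phi+v\eta)=\frac vW(\phi+v\eta)$. If
$\phi(x_0)=0$, then $\phi+v\eta$ vanishes identically. Letting $v\to\infty$ we
find that $\eta$ vanishes at $\Psi_n(x_0,E)$.

To identify the branches, take first $E$ real and large. By the interlacing of
Bessel zeros, $x_{n+2,l}$ is the first zero of $\eta$ after $x_{n,l}$, and it
is less than $\pi/2$. Between these two points $v=-\phi/\eta$ satisfies
$v'=W$, which is positive while $v\geqslant0$. So $v$ increases from $0$ to
$\infty$, and its inverse is a regular solution of \eqref{flow} on
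$[0,\infty]$ joining $x_{n,l}$ to $x_{n+2,l}$. By continuous dependence and the
simplicity of the zeros, the last assertion holds for nearby $E\in\C^-$. It
follows for all large $E\in\C^-$ by analytic continuation.
\end{proof}

\begin{lemma}\label{lem:four}
Property {\rm(P$_4$)} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: $|E|>11/12$.} Apply Lemma~\ref{lem:strip} with $n=2$ and
$\gamma=1/2$, and write $1/w=\frac12+\frac14(\zeta+\zeta^{-1})$. Then $E_1$ is
univalent in $|\zeta|>1$. Since $1/w=4/z+1/3+\Odr(z)$, \eqref{small} gives
\[
E_1=\frac{j_{0,1}^2}{16}\,\zeta+\frac{j_{0,1}^2-2}{24}+\Odr(1/\zeta).
\]
By Koebe's theorem \cite[Chapter V]{neha}, a univalent function
$A\zeta+B+\Odr(1/\zeta)$ on $|\zeta|>1$ omits only values within distance
$2|A|$ of $B$. As $j_{0,1}^2<6$, the values omitted by $E_1$ have modulus at
most $(2j_{0,1}^2-1)/12<11/12$. Hence $x_{2,1}$ extends holomorphically to
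$\{E\in\C^-:|E|>11/12\}$, with values in $\C^+$. By Lemma~\ref{lem:flow}, so
does $x_{4,1}$.

From now on $n=4$ and $E$ lies in $U=\{E\in\C^-:|E|<1\}$. We take $k=\sqrt E$
in the fourth quadrant.

\emph{Step 2: there are no zeros near the real axis.} Continue
$u=(\sin x)^\rho\phi$ from $(0,\pi)$ to $\overline{\C^+}\setminus\pi\Z$. The
method of Frobenius in the variable $e^{2ix}$ gives
\begin{equation}\label{floquet}
u=a_+e^{ikx}h_+(x)+a_-e^{-ikx}h_-(x),
\end{equation}
where $h_\pm$ are $\pi$-periodic and tend to one as $\im x\to\infty$, and
everything is holomorphic in $E$. It follows that, for $m\geqslant1$,
\begin{equation}\label{three}
\sin(\pi k)\,u(x+m\pi)=\sin((m+1)\pi k)\,u(x)-\sin(m\pi k)\,u(x-\pi).
\end{equation}
The solutions $u(x)$ and $u(x-\pi)$ are linearly independent, since otherwise
$\phi$ would be an eigenfunction on the whole sphere with a non-real
eigenvalue. This implies that $a_\pm\neq0$. As the exponents of
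\eqref{liouville} at zero are $3/2$ and $-1/2$, it also implies that
$u(x-\pi)\to\infty$ as $x\to0$, while $u(x)\to0$. By \eqref{three}, $\phi$ has
no zeros near $m\pi$, locally uniformly in $E$.

Now let $0<t<\pi$. Since $u(t-\pi)=e^{i\pi\rho}u(\pi-t)$ and
$e^{i\pi\rho}=-i$, a zero at $t+m\pi$ would give
\begin{equation}\label{realzero}
R_m\,\frac{\phi(t)}{\phi(\pi-t)}=-i,\qquad
R_m=\frac{\sin((m+1)\pi k)}{\sin(m\pi k)}.
\end{equation}
We have $\cos\pi k\in\C^+$, because $0<\re k<1$ and $\im k<0$. From
$R_1=2\cos\pi k$ and $R_{m+1}=2\cos\pi k-1/R_m$ we get $R_m\in\C^+$ for all
$m$.

On the other hand, $\phi(t,\cdot)$ is entire of order $1/2$ and equals one at
$E=9/4$. Its zeros $E_p=E_p(t^2)$ exceed $(p+\frac12)^2$, by comparison with
the radial spectrum of $\sph^4$. Hence
$\phi(t)=\prod_{p\geqslant1}(E_p-E)/(E_p-\frac94)$, and
\[
0<\arg\phi(t)<\sum_{p\geqslant1}\arcsin\frac{1}{(p+\frac12)^2}
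<\frac\pi2\sum_{p\geqslant1}\frac1{p(p+1)}=\frac\pi2.
\]
The same holds for $\phi(\pi-t)$. The left-hand side of \eqref{realzero} thus
has argument in $(-\pi/2,3\pi/2)$, and cannot equal $-i$.

\emph{Step 3: zeros do not escape to infinity.} Let $E(\theta)$,
$0\leqslant\theta\leqslant1$, be a path in $U$, and let $x(\theta)\in Q$,
$0\leqslant\theta<1$, be a continuous family of corresponding zeros. Suppose
that $x(\theta)\to\infty$ as $\theta\to1$. By \eqref{floquet}, the zeros are
the solutions of
\begin{equation}\label{zeroeq}
a_+h_+(x)\,e^{2ikx}=-a_-h_-(x).
\end{equation}
Choose $K$ so large that $h_\pm$ are close to one for $\im x\geqslant K$ and
$E$ near $E(1)$. At the zeros in this region, $2ikx$ is then within distance
one of a fixed translate of $2\pi i\Z$.

Choose also $t_0\in(0,\pi)$ such that, for $E=E(1)$, the function $h_+$ does
not vanish on $[t_0,t_0+iK]$. For $0\leqslant\im x\leqslant K$ we have
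$|e^{2ikx}|\to\infty$ as $\re x\to\infty$. Hence, for $E$ near $E(1)$ and all
large $m$, equation \eqref{zeroeq} has no solutions on the top or on the
vertical sides of the rectangle
\[
t_0+m\pi\leqslant\re x\leqslant t_0+(m+1)\pi,\qquad0\leqslant\im x\leqslant K.
\]
For $\theta$ close to one, $x(\theta)$ is therefore either confined to one such
rectangle, or it stays in $\im x>K$, in which case $2ikx(\theta)$ is confined
to one disk of radius one. Both alternatives contradict $x(\theta)\to\infty$.

So $x(\theta)$ has a finite cluster point. By Step 2, and since there are no
zeros on $[0,\pi)$ or on the imaginary axis, this point is a zero in $Q$. It
is simple, and the implicit function theorem continues $x$ up to $\theta=1$.
Thus $x_{4,1}$ can be continued along every path in $U$. As $U$ is simply
connected and meets the region of Step 1 in a connected set, the monodromy
theorem gives (P$_4$).
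\end{proof}

\begin{lemma}\label{lem:two}
For $n=2$ the function $\xi_1$ extends holomorphically to $P$, and
$E_1(\C^+)\subset\C^-$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cont} to
\[
\mathcal C=\{(x,E)\in\ZZ:\ E\in\C^-,\ \Psi_2(x,E)=x_{4,1}(E)\}.
\]
By Lemma~\ref{lem:flow}, $\mathcal C$ contains $G_1$, meets no other $G_i$, and
has at most one point for each $E$. It is open in $\ZZ$, because the zeros of
$\phi_4$ are simple. To see that it is closed, we must exclude a limit point
$(x_*,E_*)\in\ZZ$ with $E_*$ real.

Suppose first that $E_*\notin[0,1/4]$, so that $E_*=E_1(z_*)$ for some real
$z_*<\pi^2$. By Lemma~\ref{lem:strip} and analytic continuation, the graph of
$E_1$ over $P_\pi\cap\C^+$ lies in $\mathcal C$. For $E\in\C^-$ near $E_*$, the
only corresponding point of $\mathcal C$ therefore has $x^2$ near $z_*$. Thus
$x_*^2=z_*$, contradicting $x_*\in Q$.

For $E_*=1/4$ we have $\phi_2\equiv1$. Suppose finally that $E_*=k^2$ with
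$0\leqslant k<1/2$. Equation \eqref{hyper}, with $\gamma=1/2$, has exponent
differences $0,0,2k$, whose sum is less than one. Let $\tilde F$ be a second
solution. By Schwarz's theory \cite[Chapters V and VI]{neha}, $\tilde F/F$ maps
$\C^+$ onto a circular triangle with angles $0,0,2\pi k$. Its sides are
orthogonal to a circle, which passes through the vertices of angle zero, and
no analytic continuation of $\tilde F/F$ in $\C\setminus\{0,1\}$ takes a value
on this circle. The vertex corresponding to $w=0$ is $\infty$. Hence no
continuation of $F$ vanishes. Since $\sin^2(x/2)\neq0,1$ in $\C^+$, the
function $\phi_2(\cdot,E_*)$ has no zeros there, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2$, let $H(y)=E_1(j^2/y)=y+g/3+\Odr(1/y)$. By Lemma~\ref{lem:two} it
satisfies the hypotheses of Lemma~\ref{lem:pick} with $T=j^2/\pi^2$. Putting
$y=\kappa j^2/r^2$ gives \eqref{main}.

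For $n\geqslant4$, property (P$_n$) holds by Lemmas~\ref{lem:flow}
and~\ref{lem:four}. The zero $x_{n,1}(E)$ never meets the imaginary axis, so it
stays in $Q$. Thus $H(E)=j^2/x_{n,1}^2(E)$ maps $\C^-$ into itself. On
$(-\infty,0)$ and on $(\rho^2,\infty)$ the inverse function $z(E)$ of $E_1$ is
real analytic, since zeros in $x$ are simple. Its local extension agrees with
$x_{n,1}^2$ for large $E$, and hence in $\C^-$ along both half-lines. By
reflection, $H$ is holomorphic on $\C\setminus[0,\rho^2]$. Moreover,
$H(E)\to0$ as $E\to0^-$, and $H(E)=E-g/3+\Odr(1/E)$ by \eqref{small}.
Lemma~\ref{lem:pick}, with $E=\kappa\lambda+\rho^2$ and $H=\kappa j^2/r^2$,
gives \eqref{main}.

In both cases $\tau\to1/T$ as $r\to\pi$ on the sphere, while $S(\tau)$ remains
bounded. So $\mu$ has no atom at $T$. If its support were finite, $H$ would be
regular at $T$ with $H'(T)\geqslant1$. This would give $\lambda(r)\asymp\pi-r$,
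contrary to \eqref{maximal}.
\end{proof}

\section{Applications to lower and upper bounds}\label{sec:bounds}

Throughout this section $n\neq3$. We first collect what is known explicitly
about $\mu$. Comparing \eqref{main} with \eqref{small}, \eqref{large} and
\eqref{maximal}, respectively, we find
\begin{equation}\label{data}
\int t\di\mu=c_0,\qquad\int\frac{\di\mu}{t}=\frac1{c_-},\qquad
\int\frac{\di\mu}{T-t}=\frac{1}{T-c_+},
\end{equation}
where $c_0=\big(2j^2+n(n-4)\big)/30$ and
\begin{align*}
c_-&=\frac{j^2}{12(\pi^2-j^2)},&
c_+&=\frac{4j^2(3j^2-\pi^2)}{3\pi^2(4j^2-\pi^2)}&&(n=2),\\
c_-&=\frac{g\pi^2}{3(j^2-\pi^2)},&
c_+&=\frac{\rho^2\big(n(n-1)\pi^2-6j^2\big)}{6(\rho^2\pi^2-j^2)}&&(n\geqslant4).
\end{align*}

Every moment of $\mu$ is a polynomial in $j^2$ with rational coefficients, and
may be found as follows. With $\zeta=E\sin^2(x/2)$ we have
\[
\phi={}_2F_1\Big(\rho-k,\rho+k;\nu+1;\frac\zeta E\Big)
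=\sum_{p\geqslant0}\frac{(-\zeta)^p}{p!\,(\nu+1)_p}
\prod_{i=0}^{p-1}\Big(1-\frac{(\rho+i)^2}{E}\Big).
\]
The coefficient of each power of $1/E$ in the product is a polynomial in $p$.
Its coefficient in $\phi$ is thus that polynomial in
$\delta=\zeta\,\mathrm d/\mathrm d\zeta$ applied to
$f={}_0F_1(;\nu+1;-\zeta)$. Since $\delta(\delta+\nu)f=-\zeta f$, at the zero
$\zeta=j^2/4$ of $f$ all the quotients $\delta^if/\delta f$ belong to
$\mathbb Q[j^2]$. Solving $\phi=0$ order by order gives $\ln(4\zeta/j^2)$, and
then $x^2E/j^2$, as power series in $1/E$ over $\mathbb Q[j^2]$. The moments
are read off from \eqref{main}. The first terms of such expansions are
classical for zeros of Jacobi polynomials, see \cite{gagi}.

\subsection{Bounds in closed form}

For $0\leqslant c<T$ define
\begin{align*}
L_c(r)&=\frac{j^2}{r^2}-\frac\kappa4-\frac{\kappa j^2}{12(j^2-\kappa cr^2)}
&&(n=2),\\
L_c(r)&=\frac{Y+\sqrt{Y^2-4\kappa cj^2/r^2}}{2}-\kappa\rho^2,\quad
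Y=\frac{j^2}{r^2}+\kappa\Big(c+\frac g3\Big)&&(n\geqslant4).
\end{align*}

\begin{thm}\label{thm:closed}
For $n\geqslant4$ we have
\begin{align*}
\frac{j^2}{r^2}+\frac{n(n-1)}6&<L_{c_-}(r)<\lambda(r)<L_{c_0}(r)
&&\text{in }\hyp^n\quad(0<r),\\
\frac{j^2}{r^2}-\frac{n(n-1)}6&<L_{c_0}(r)<\lambda(r)<L_{c_+}(r)
&&\text{in }\sph^n\quad(0<r<\pi).
\end{align*}
For $n=2$ all these inequalities are reversed. In each of the bounds for
$\lambda$ the constant $c$ is best possible.
\end{thm}

\begin{rem}
The leftmost terms are the first bound in \eqref{BF}. We have
$L_{c_0}=\lambda+\Odr(r^4)$ as $r\to0$,
$L_{c_-}=\rho^2+\pi^2/r^2+\Odr(r^{-4})$ as $r\to\infty$, and $L_{c_+}(\pi)=0$.
For the hemisphere of $\sph^4$, where $\lambda=4$, the theorem gives
$3.996<\lambda<4.030$, while \eqref{BF} gives $3.950<\lambda<4.147$.
\end{rem}

\begin{proof}
Write $S(\tau)=1/(1-\tau c(\tau))$, so that $c(\tau)$ is the mean of the
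probability measure proportional to $\di\mu/(1-\tau t)$. Its derivative is the
covariance of the increasing functions $t$ and $t/(1-\tau t)$ with respect to
this measure, and is thus positive. By \eqref{data}, $c(\tau)$ increases from
$c_-$ to $c_0$ on $(-\infty,0)$, which is the range of $\tau$ in $\hyp^n$. It
increases from $c_0$ to $c_+$ on $(0,1/T)$, the range in $\sph^n$.

For $n=2$, \eqref{main} says that $\lambda=L_{c(\tau)}$. Here $L_c$ is strictly
decreasing in $c$, and $L_0=j^2/r^2-\kappa/3$.

For $n\geqslant4$ put $X=j^2/r^2$. Then \eqref{main} says that
$\Lambda=\lambda+\kappa\rho^2$ is a root of
\[
p_c(\Lambda)=(\Lambda-X)(\Lambda-\kappa c)-\kappa g\Lambda/3
\]
for $c=c(\tau)$. If $\kappa=1$ then $p_c(X)<0$ and $\Lambda>X$. If $\kappa=-1$
then $p_c(0)<0<p_c(X)$ and $\Lambda>0$. In both cases $\Lambda$ is the larger
root, and again $\lambda=L_{c(\tau)}$. The same signs show that, for every
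$c>0$, the derivative $\partial_cp_c=-\kappa(\Lambda-X)$ is negative at the
larger root. So $L_c$ is strictly increasing in $c$, and
$L_0\geqslant X+\kappa g/3-\kappa\rho^2=X-\kappa n(n-1)/6$.

The inequalities and their optimality now follow from the range of $c(\tau)$.
\end{proof}

\begin{rem}
For $n=2$, expanding \eqref{main} in powers of $\tau$ shows that every
truncation of the small radius expansion of $\lambda$ is a bound for all
radii. These are upper bounds on $\sph^2$, and alternately lower and upper
bounds in $\hyp^2$. By \eqref{maximal}, the radius of convergence is exactly
$\pi$.
\end{rem}

\subsection{Bounds of arbitrary accuracy}

Recall that the $N$-point Gauss rule of a measure with infinite support is the
positive measure with $N$ atoms which has the same moments up to order $2N-1$.
It is determined algebraically by these moments, and its atoms are interior
to the interval of integration. It strictly underestimates the integral of a
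function whose derivative of order $2N$ is positive, as follows from Hermite
interpolation at the atoms; see \cite{szeg}.

By \eqref{data}, the measure $\di\omega=\di\mu/(t(T-t))$ is finite and its
moments are explicit. Let $\mu_N^-$ be the $N$-point Gauss rule of $\mu$, and
let $\mu_N^+$ be $t(T-t)$ times the $(N+1)$-point Gauss rule of $\omega$. Both
have the same moments as $\mu$ up to order $2N-1$. Let $S_N^\pm$ be the
rational functions obtained from $S$ on replacing $\mu$ by $\mu_N^\pm$. We
define $\lambda_N^\pm(r)$ by \eqref{main} with $S_N^\pm$ in place of $S$. For
$n=2$ this is a rational function of $r$. For $n\geqslant4$ we obtain an
algebraic equation for $\lambda_N^\pm$, and take its largest root.

\begin{thm}\label{thm:hier}
For all $N\geqslant1$, in $\hyp^n$ $(0<r)$ and in $\sph^n$ $(0<r<\pi)$, the
following hold.
\begin{enumerate}
\item[(i)] $\lambda(r)$ lies strictly between $\lambda_N^-(r)$ and
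$\lambda_N^+(r)$, the former being the lower bound exactly when $\kappa g>0$.
\item[(ii)] With $\sigma=\sqrt{1-\tau T}$ and $q=(1-\sigma)/(1+\sigma)$,
\[
|\lambda_N^\pm(r)-\lambda(r)|\leqslant\frac{4|g|\,q^{2N}}{3\sigma(1-|q|)}.
\]
In particular, the error is $\Odr(r^{4N})$ as $r\to0$.
\item[(iii)] $|\lambda_N^\pm(r)-\lambda(r)|\leqslant
\varepsilon_N\min\{r^4,r^{-2}\}$, where $\varepsilon_N$ depends only on $n$ and
$N$ and tends to zero as $N\to\infty$.
\item[(iv)] The quotient of $|\lambda_N^\pm(r)-\lambda(r)|$ by the error of
either bound in \eqref{BF} tends to zero as $N\to\infty$, uniformly in $r$.
\end{enumerate}
\end{thm}

\begin{rem}
The bounds $\lambda_N^+$ have the correct limit zero as $r\to\pi$, but for
fixed $N$ they do not reproduce the rate \eqref{maximal}.
\end{rem}

\begin{proof}
We first show that
\begin{equation}\label{transfer}
\lambda_N^\pm-\lambda=\vartheta\,\frac{\kappa g}{3}
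\big(S_N^\pm(\tau)-S(\tau)\big)\quad\text{for some }\vartheta\in(0,1].
\end{equation}
For $n=2$ this holds with $\vartheta=1$. For $n\geqslant4$ consider
\[
\Lambda\mapsto\Lambda-\frac{\kappa g}{3}S_N^\pm\Big(\frac\kappa\Lambda\Big)
=\Lambda-\frac{\kappa g}3-\frac g3\int\frac{t\di\mu_N^\pm(t)}{\Lambda-\kappa t}.
\]
To the right of its largest pole this function increases from $-\infty$ to
$\infty$, with derivative at least one. It takes the value $j^2/r^2$ at
$\lambda_N^\pm+\kappa\rho^2$. The point $\lambda+\kappa\rho^2$ lies in the same
interval, and \eqref{transfer} follows from \eqref{main} and the mean value
theorem.

The even derivatives of $1/(1-\tau t)$ with respect to $t$ are positive, so
$S_N^-<S$. The function $t(T-t)/(1-\tau t)$ differs by an affine function of
$t$ from $(\tau T-1)\tau^{-2}/(1-\tau t)$, and $\tau T<1$. Integrating it
against $\omega$ gives $S<S_N^+$. This proves (i).

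With $t=T(1+\cos\theta)/2$ we have
\[
\frac1{1-\tau t}=\frac1\sigma\Big(1+2\sum_{p\geqslant1}q^p\cos p\theta\Big).
\]
The terms with $p<2N$ are polynomials in $t$ of degree less than $2N$, so they
have the same integrals against the probability measures $\mu$ and
$\mu_N^\pm$. Estimating the remaining terms gives (ii).

For (iii), put $\di\omega_N^\pm=\di\mu_N^\pm/(t(T-t))$. The mass of
$\omega_N^+$ equals that of $\omega$. The mass of $\omega_N^-$ is not larger, as
we see by letting $\tau\to-\infty$ and $\tau\to1/T$ in $|\tau|S_N^-<|\tau|S$.
Since the moments converge, $\mu_N^\pm\to\mu$ weakly. By the bound on the
masses, the measures $\omega_N^\pm$ are then tight on $(0,T)$ and converge
weakly to $\omega$. As the moments of order zero and one agree,
\[
S_N^\pm-S=\tau^2\int\frac{t^3(T-t)}{1-\tau t}\di(\omega_N^\pm-\omega)
=\frac1{|\tau|}\int\frac{|\tau|\,t(T-t)}{1-\tau t}\di(\omega_N^\pm-\omega).
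\]
We use the first expression for $|\tau|<1/T$ and the second for
$\tau\leqslant-1/T$. In each case the integrands are uniformly bounded, and
equicontinuous on compact subsets of $(0,T)$. The integrals therefore tend to
zero uniformly in $\tau$. By \eqref{small}--\eqref{maximal} we have
$|\tau|\asymp r^2$ over the whole range of radii, and (iii) follows.

For (iv) it suffices to show that both errors in \eqref{BF} are at least a
positive constant times $\min\{r^2,r^{-2}\}$. They are positive for each $r$ by
\eqref{op}, because $1/\s^2(t)-1/t^2$ increases strictly from $\kappa/3$. As
$r\to0$ they are asymptotic to $|g|M_1r^2/15$ and $|g|(1-M_1)r^2/15$. As
$r\to\pi$ on the sphere, the first tends to $|g|(S(1/T)-1)/3>0$ and the second
to infinity. As $r\to\infty$, the first tends to $|g|/3$ and the second is
asymptotic to $|j^2-g-\pi^2|/r^2$. This last constant is not zero: for $n=2$ we
have $j^2+1/4<\pi^2$, while for $n\geqslant4$ the first eigenvalue $j^2$ of
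$-\mathrm d^2/\mathrm dt^2+g/t^2$ on $(0,1)$ exceeds $\pi^2+g$.
\end{proof}

\end{document}
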